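\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sign distributions and the hyperbolic metric]{Spin lattice of the
Zamolodchikov model: sign distributions and the hyperbolic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear equations for the eigenvalues of the commuting
operators of the spin lattice associated with the Zamolodchikov model. On a
finite lattice all their solutions are proved to be real and are classified
by signs. Sergeev's thermodynamic equations are proved to have a solution
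for every inhomogeneous distribution of signs. On a large island of positive
signs the solution is asymptotically the reciprocal density of the hyperbolic
metric of the island, times an explicit constant. This gives the exact
amplitude and profile of the ground state of an island and of its
many-particle excitations.
\end{abstract}

\maketitle

\section*{Introduction}

The transfer matrices of the Zamolodchikov--Baxter model \cite{zam,bax} for
an $N\times M$ layer commute with a commutative family of Hermitian
operators $t_{m,n}$. The joint eigenvalues of this family satisfy a system of
quadratic equations \cite{aux,matrix}. For three layers the corresponding
functional relations were studied by the Bethe Ansatz in \cite{bm}.

Sergeev \cite{S} considered the limit $N,M\to\infty$ at fixed $N/M$. Near the
largest of the $t_{m,n}$, and up to a common factor, he wrote the eigenvalues
as $c_p\,e^{-\Omega(p)/2}$, where $p\in\Z^2$ and $\Omega$ is an explicit
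quadratic form. He derived the limiting equations
\begin{equation}\label{limit}
\sum_{k=(m,n)\in\Z^2}(-1)^{m+n+mn}\,e^{-\Omega(k)}\,c_{p+k}\,c_{p-k}=1 .
\end{equation}
He conjectured that, with a cut-off, their solutions are determined by
distributions of signs $\eps_p$, and that the cut-off can be removed when the
signs are inhomogeneous. His main result is that in the ground state $c_p$ is
a constant of order $\sqrt V$, where $V$ is the volume. Within
(\ref{limit}) he represented the volume by the island $\Omega(p)\le\pi V/2$
of positive signs, and particles by reversed signs inside it. The argument is
heuristic and relies on numerical tests. The coefficient of $\sqrt V$, the
dispersion relation and the evaluation of (\ref{limit}) for non-periodic signs
were left open. We know of no later work on these questions; the recent
spectral equations of \cite{recent} concern $q$-oscillator models.

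Our main result is the asymptotic solution of (\ref{limit}) on an island of
any bounded shape $U$ and large linear size $R$:
\begin{equation}\label{main}
c_p\simeq\frac{R}{\sqrt{2\gamma}}\;h_U(p/R),\qquad
\gamma=\sqrt2\,(\im\omega)^{3/2}\,|\eta(\omega)|^6 .
\end{equation}
Here $|dz|/h_U$ is the hyperbolic metric of $U$, $\omega$ is the modulus of
the form $\Omega$, and $\eta$ is the Dedekind function. No other choice of
signs inside the island gives asymptotically larger values in mean square.
A reversed sign acts as a puncture of $U$, so (\ref{main}) also describes the
particles. We prove as well the classification by signs, both with the
cut-off and on every finite lattice, and the removability of the cut-off.
The passage from the finite lattice to (\ref{limit}) is taken from \cite{S}
and is not justified here.

Section 1 recalls the equations. Section 2 treats finite $N,M$. Sections 3
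and 4 construct the solutions of (\ref{limit}). Formula (\ref{main}) is
proved in Section 5 and applied in Section 6. Four auxiliary statements are
proved in the appendices.

\section{Spectral equations}

For $p=(m,n)$ and $q=(m',n')$ put $p\wedge q=mn'-nm'$ and
\[
\chi_p=(-1)^{m+n+mn},\qquad \sigma_p=\ii^{mn}(\sigma^x)^m(\sigma^y)^n .
\]
The matrices $\sigma_p$ are Hermitian, and
\[
\sigma_p\sigma_q=\ii^{-p\wedge q}\sigma_{p+q},\quad \sigma_{2p}=1,\quad
\det\sigma_p=\chi_p,\quad \chi_{p+q}=(-1)^{p\wedge q}\chi_p\chi_q .
\]
Therefore
\begin{equation}\label{det}
\det\sum_p u_p\sigma_p=\sum_{p,k}\chi_p\chi_k\,u_{p+k}u_{p-k}.
\end{equation}

On Hermitian $2\times2$ matrices the determinant is a Lorentzian quadratic
form. Let $D(A,A')$ be its polarization. We use the reversed Cauchy
inequality in two forms:
\begin{align}
D(A,A')&\ge\sqrt{\det A\,\det A'}
&&\text{if } A,A'\ge0 \text{ or } A,A'\le0,\label{L1}\\
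D(A,A')^2&\ge\det A\,\det A' &&\text{if } \det A>0.\label{L2}
\end{align}

Let $N,M\ge2$, let $\kappa\ne0$ be the real coupling, and let
$\Pi=\{0\le m\le M,\ 0\le n\le N\}$. With $X=x^2$ and $Y=y^2$, every joint
eigenvalue $t=(t_p)_{p\in\Pi}$ satisfies \cite{matrix}, \cite[eq.~(15)]{S}
\begin{equation}\label{finite}
G_t(X,Y):=\det\sum_{p\in\Pi}t_p\,x^my^n\sigma_p=F(X,Y),
\end{equation}
where
\[
F(X,Y)=\prod_{\lambda^N=X}\ \prod_{\mu^M=Y}P(\lambda,\mu),\qquad
P=1-\lambda-\mu-\kappa^2\lambda\mu .
\]

For the limit $N/M\to\zeta$ one takes $0<\kappa^2<3$ and writes
$\kappa^2=1+2\cos a$ with $0<a<\pi$. The form of \cite[eq.~(28)]{S} is then
\[
\Omega(m,n)=\frac\pi2\,\frac{|m+n\omega|^2}{\im\omega},\qquad
\omega=\zeta^{-1}e^{\ii(\pi-a)} .
\]
Our results on (\ref{limit}) hold for every $\omega$ in the upper half-plane.
From Section 3 on, we identify $p$ with the point
$(m+n\omega)/\sqrt{\im\omega}$ of $\C=\R^2$. The lattice then has basis
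$e_1,e_2$, its cell has area one, and $\Omega(p)=\pi|p|^2/2$.

\section{Solutions for finite $N,M$}

The coefficients of (\ref{finite}) on a side of $\Pi$ involve only the $t_p$
on that side. In terms of their generating polynomial they read
$t(x)t(-x)=(1-ux^2)^K$, with $u>0$ and $K=M$ or $N$. All solutions are real.
Fix one solution on the whole boundary. There remain $g=(M-1)(N-1)$ unknowns,
indexed by the interior $\Pi^\circ$.

The curve $F=0$ is parameterized by
\[
X=\lambda^N,\qquad Y=\mu(\lambda)^M,\qquad
\mu(\lambda)=\frac{1-\lambda}{1+\kappa^2\lambda}.
\]
The function $\mu$ maps a ray from $0$ in the upper half-plane to a circular
arc from $1$ to $-\kappa^{-2}$ in the lower half-plane. So for each
$k=(k_1,k_2)\in\Pi^\circ$ there is exactly one $\lambda_k$ with
\[
\arg\lambda_k=\pi k_2/N,\qquad \arg\mu(\lambda_k)=-\pi k_1/M .
\]
It gives a real point $(X_k,Y_k)$ of the curve, whose coordinates have the
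signs $(-1)^{k_2}$ and $(-1)^{k_1}$. Define
\[
A_k[t]=\sum_{p\in\Pi}t_p\,|X_k|^{m/2}|Y_k|^{n/2}\,\sigma_{p-k}.
\]
By (\ref{det}), $\det A_k[t]=\chi_kG_t(X_k,Y_k)$. The following sum rule is
proved in Appendix A.

\begin{lemma}\label{sumrule}
There are weights $w_k>0$ such that every polynomial $G$ with exponents in
$\Pi^\circ$ satisfies
\[
\sum_{k\in\Pi^\circ}w_k\chi_k\,G(X_k,Y_k)=-\partial_YG(1,0).
\]
If such a polynomial vanishes at all $(X_k,Y_k)$, it is zero.
\end{lemma}

\begin{theorem}\label{thfinite}
Fix the boundary values. For each $\eps\in\{\pm1\}^{\Pi^\circ}$, equation
(\ref{finite}) has exactly one real solution with $\eps_kA_k[t]\ge0$ for all
$k$. It has no other complex solutions. The solution with signs $\eps$ is the
unique minimizer of the convex quadratic function $\partial_Y(F-G_t)(1,0)$ on
the convex set $\{t:\eps_kA_k[t]\ge0\text{ for all }k\}$.
\end{theorem}

\begin{proof}
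By Lemma \ref{sumrule} applied to $G_t-F$, equation (\ref{finite}) is
equivalent to the $g$ equations $\det A_k[t]=0$.

Let $u$ be supported in $\Pi^\circ$. If $u$ is complex and all $\det A_k[u]$
vanish, then $G_u=0$. This forces $u=0$, because at a vertex $p$ of the convex
hull of the support the coefficient of $G_u$ is $\pm u_p^2$. If $u$ is real,
Lemma \ref{sumrule} gives
\begin{equation}\label{square}
\sum_kw_k\det A_k[u]=\Bigl|\sum_m\ii^mu_{m,1}\Bigr|^2\ge0 .
\end{equation}
Hence, for real $u$,
\begin{equation}\label{key}
\det A_k[u]\le0\ \text{ for all }k\quad\Longrightarrow\quad u=0 .
\end{equation}
If $t,t'$ are solutions with the same signs, (\ref{L1}) gives
$\det A_k[t-t']\le0$. This proves uniqueness.

Write $A_k=\alpha_k+A_k^\circ$ with $A_k^\circ$ traceless, so that
$\det A_k=\alpha_k^2-\|A_k^\circ\|^2$. By (\ref{key}), the affine map
$t\mapsto\alpha$ is a bijection of $\R^g$. For $\delta\ge0$ and
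$0\le\theta\le1$ consider the fixed point problem
\[
\alpha_k=\theta\,\eps_k\sqrt{\|A_k^\circ\|^2+\delta}.
\]
Its solutions lie in the set $\{\det A_k\le\delta\text{ for all }k\}$. This
set is bounded, since normalizing an unbounded sequence would contradict
(\ref{key}). By Schaefer's theorem there is a solution at $\theta=1$. Taking
$\delta=0$ proves existence.

For $\delta>0$ we have found $2^g$ distinct real solutions of
$\det A_k=\delta$. The quadratic parts of the polynomials $\det A_k[t]$ have
no common non-zero root. So the map $t\mapsto(\det A_k)$ of $\C^g$ is finite
and open, with at most $2^g$ points in a fibre. Thus the fibres over
$(\delta,\dots,\delta)$ are real, and by openness so is the fibre over $0$.
At a real solution each $A_k$ is semidefinite, so our list is complete.

Finally, $\partial_Y(F-G_t)(1,0)=\sum_kw_k\det A_k[t]$. It is convex by
(\ref{square}). On the stated set it is non-negative and vanishes only at the
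solution.
\end{proof}

Two distributions of signs give the same solution exactly when they differ
only at sites where its $A_k$ vanish.

\section{Signs in the thermodynamic limit}

As in \cite{S}, introduce a cut-off $\beta\ge1$. Put
$\ell_k=\chi_ke^{-\beta\Omega(k)}$ and
\[
(Lc)_p=\sum_k\ell_kc_{p+k},\qquad B(c,c')_p=\sum_k\ell_k\,c_{p+k}c'_{p-k}.
\]
We study the equation
\begin{equation}\label{B}
B(c,c)=1,
\end{equation}
which is (\ref{limit}) at $\beta=1$. The analogue of the matrices of
Section 2 is
\begin{equation}\label{A}
A_k[c]=\sum_je^{-\beta\Omega(j)/2}c_{k+j}\,\sigma_j,\qquad
D(A_k[c],A_k[c'])=\bigl(LB(c,c')\bigr)_k .
\end{equation}
The second formula follows from (\ref{det}).

Let $\hat L(\xi)=\sum_k\ell_ke^{\ii\xi\cdot k}$, with $\xi$ in the Brillouin
zone. Appendix B shows that $\hat L>0$ everywhere except at $\beta=1$,
$\xi=0$, and that $\hat L\ge C^{-1}(|\xi|^2+\beta-1)$ for $\beta\le2$. At
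$\beta=1$ it gives $\hat L=\gamma|\xi|^2+O(|\xi|^4)$, that is,
\begin{equation}\label{moments}
\sum_k\ell_k=0,\qquad \sum_k\ell_k(\xi\cdot k)^2=-2\gamma|\xi|^2 .
\end{equation}
For real $v\in\ell^2$ put
\[
\mathcal E(v)=\sum_pB(v,v)_p,\qquad
\mathcal D(v)=\sum_{p,i}(v_{p+2e_i}-v_p)^2 .
\]
Since $\mathcal E(v)$ is the mean of $\hat L(2\xi)|\hat v(\xi)|^2$, we have
\begin{equation}\label{coercive}
\mathcal E(v)\ge C^{-1}\bigl(\mathcal D(v)+(\beta-1)\|v\|_2^2\bigr),
\qquad 1\le\beta\le2 .
\end{equation}

A real solution of (\ref{B}) of polynomial growth has
$\det A_k=\hat L(0)\ge0$, so each $A_k$ is semidefinite. We say that it
\emph{has signs $\eps$} if $\eps_kA_k\ge0$ for all $k$. Equivalently,
\begin{equation}\label{signs}
\eps_k\tr A_k=2\eps_k\sum_je^{-2\beta\Omega(j)}c_{k+2j}\ge0 .
\end{equation}
The labels in \cite{S} are the values of $c_k$ at $\beta=\infty$. The next
theorem shows that the two labellings agree.

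\begin{theorem}\label{thbeta}
For $\beta>1$ and any $\eps$, equation (\ref{B}) has exactly one bounded real
solution $c^\beta$ with signs $\eps$. It is analytic in $\beta\in(1,\infty)$.
For large $\beta$ it is the sum of the perturbation series around $c=\eps$.
\end{theorem}

\begin{proof}
We claim that every bounded real $u$ satisfies
\begin{equation}\label{sup}
\|u\|_\infty^2\le C\sup_k\det A_k[u],
\end{equation}
with $C$ uniform for $\beta$ away from $1$. Fix a site $q$, and put
$w_k=e^{-\delta|k-q|}$ and $v=\sqrt w\,u$. Then
\[
(Lw)_p/\sqrt{w_{p+k}w_{p-k}}=\hat L(0)+O\bigl(\delta(1+|k|)e^{\delta|k|}\bigr).
\]
Hence, by (\ref{A}),
\[
\sum_kw_k\det A_k[u]=\sum_p(Lw)_pB(u,u)_p
=\hat L(0)\,\mathcal E(v)+O(\delta)\|v\|_2^2 .
\]
Since $\min\hat L>0$, for a small fixed $\delta$ this is at least
$C^{-1}u_q^2$. This proves (\ref{sup}).

The difference of two solutions with the same signs has $\det A_k\le0$ by
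(\ref{L1}), so it vanishes. Inequality (\ref{sup}) also bounds $\|c\|_\infty$
for a bounded solution $c$. Together with (\ref{L2}) and (\ref{A}), it gives
\begin{equation}\label{inverse}
\|u\|_\infty\le C\|B(c,u)\|_\infty .
\end{equation}

At $\beta=\infty$ the equation is $c^2=1$. The analytic implicit function
theorem in $\ell^\infty$ gives a branch through $c=\eps$, as a convergent
series in the $\ell_k$, $k\neq0$. By (\ref{inverse}), the inverse of the
linearization and $dc/d\beta$ stay bounded along the branch while $\beta$
stays away from $1$. So the branch continues to all $\beta>1$. Its signs cannot
change, since $\det A_k>0$.
\end{proof}

\section{Removal of the cut-off}

Call a site $b$ a \emph{defect} if $\eps_b\ne\eps_{b+2e_i}$ for some $i$.
The distributions without defects are the sixteen $2$-periodic ones, which are
parity images of the homogeneous distribution. For them
$c^\beta=\eps\hat L(0)^{-1/2}$ diverges as $\beta\to1$. A single defect
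prevents this, because of the following statement, proved in Appendix C.

\begin{lemma}\label{rigid}
Let $\beta=1$, and let $c$ be real with $c_p=o(|p|^2)$ and $B(c,c)=0$.
Then $c$ is $2$-periodic and $|c_p|$ is constant.
\end{lemma}

Fix $2/3<s<1$ and write $\langle p\rangle=(\rho^2+|p|^2)^{1/2}$. For two sites
$b,b'$, possibly equal, put
\begin{gather*}
r=\langle b-b'\rangle,\qquad
d_p=\min(\langle p-b\rangle,\langle p-b'\rangle),\\
e^{\phi(p)}=\langle p-b\rangle^{-s}\langle p-b'\rangle^{-s}
\,(r^2+|p-b|^2)^{(1-s)/2}.
\end{gather*}

\begin{lemma}\label{estimate}
There are $\rho\ge1$, $C$ and $\beta_0>1$, depending only on $s$ and $\omega$,
with the following property. Let $c$ be a real solution of (\ref{B}) with
$1\le\beta\le\beta_0$, whose signs have defects at $b$ and $b'$. If
$v=e^\phi c$ tends to zero at infinity, then
\[
\mathcal D(v)+\sum_pv_p^2\Bigl(\frac1{d_p^4}+\frac{r^2}{(r^2+|p-b|^2)^2}\Bigr)
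\le C\,r^{4-6s}.
\]
\end{lemma}

\begin{proof}
Put $Z=\sum_pe^{2\phi(p)}=O(r^{4-6s})$ and $\mathcal N^2=\sum_pv_p^2d_p^{-4}$.
Suppose first that $v\in\ell^2$. Multiply (\ref{B}) by $e^{2\phi}$ and sum
over the lattice. This gives
\[
Z=\mathcal E(v)+\sum_pW_pv_p^2
-\frac12\sum_{p,k}\ell_kE_{p,k}(v_{p+k}-v_{p-k})^2,
\]
where
\[
E_{p,k}=e^{2\phi(p)-\phi(p+k)-\phi(p-k)}-1,\qquad W_p=\sum_k\ell_kE_{p+k,k}.
\]
The derivatives of $\phi$ of order $j\ge1$ are $O(d^{-j})$, uniformly in
$\rho$. So $E_{p,k}=O(d_p^{-2})$, up to a polynomial factor in $k$. Taylor's
formula, the evenness of $\ell$ and (\ref{moments}) give
\begin{gather*}
W=2\gamma\Delta\phi+O(d^{-4})+O\bigl((\beta-1)d^{-2}\bigr),\\
\Delta\phi=\frac{2(1-s)r^2}{(r^2+|p-b|^2)^2}+O(\rho^2d^{-4}).
\end{gather*}
Since $d\ge\rho$, we can fix $\rho$ so large that (\ref{coercive}) absorbs
both the sum containing $E$ and the term containing $\beta-1$. We obtain
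\begin{equation}\label{pre}
\mathcal D(v)+\sum_p\frac{r^2v_p^2}{(r^2+|p-b|^2)^2}\le C(Z+\mathcal N^2).
\end{equation}
If $v$ only tends to zero, subtract $\log(1+|p-b|^2/T^2)$ from $\phi$ and let
$T\to\infty$. The bounds on derivatives persist. The new term in $\Delta\phi$
contributes $O\bigl(\sum v_p^2T^2(T^2+|p-b|^2)^{-2}\bigr)$, which tends to
zero. So (\ref{pre}) still holds.

It remains to prove $\mathcal N^2\le CZ$ for $\beta$ near $1$. Suppose that
$\beta\to1$ and $Z/\mathcal N^2\to0$ along a sequence of solutions. The
logarithmic bound for the resistance of the square lattice says that
\begin{equation}\label{resistance}
(v_p-v_q)^2\le C\,\mathcal D(v)\log(2+|p-q|),\qquad p\equiv q \bmod 2 .
\end{equation}
With (\ref{pre}) it gives $v_p^2\le C\mathcal N^2\log(1+d_p)$. Hence a fixed
fraction of $\mathcal N^2$ comes from a bounded neighbourhood of one of the two
defects. Move that defect to the origin. Then
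$e^{\phi(0)-\phi(p)}\le C\langle p\rangle^{2s}$.

Along a subsequence, $e^{\phi(0)}c/\mathcal N$ therefore converges pointwise
to a non-zero $\tilde c=o(|p|^2)$. Moreover
$B(\tilde c,\tilde c)=\lim e^{2\phi(0)}/\mathcal N^2=0$. By Lemma
\ref{rigid}, $\tr A_0[\tilde c]=\tr A_{2e_i}[\tilde c]\ne0$ for both $i$.
But the origin is a defect, so by (\ref{signs}) the product of these two
traces is non-positive for some $i$. This is a contradiction.
\end{proof}

Call a real solution \emph{moderate} if $c_p=O(|p|^{3/2})$.

\begin{theorem}\label{thexist}
If $\eps$ has a defect, then $|c_p^\beta|\le C(1+|p|)^{3/2}$ uniformly as
$\beta\downarrow1$. Every pointwise limit point is a moderate solution of
(\ref{limit}) with signs $\eps$.
\end{theorem}

\begin{proof}
Take $s=3/4$ and $b=b'$ in Lemma \ref{estimate}, and apply
(\ref{resistance}). This gives
$|c^\beta_p|\le C\langle p\rangle^{5/4}\log^{1/2}(2+|p|)$. The equation and
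the conditions (\ref{signs}) pass to the limit by dominated convergence.
\end{proof}

\section{Analysis of (\ref{limit}) on a large island}

Let $U\subset\C$ be a bounded domain; punctures are allowed. Let $|dz|/h_U$ be
its complete conformal metric of curvature $-1$. Then $h_U$ solves the
Liouville equation
\begin{equation}\label{liouville}
\Delta\log h=-h^{-2}.
\end{equation}
By the Schwarz--Ahlfors lemma \cite{ahlfors}, every positive smooth solution
on $U$ satisfies $h\ge h_U$. Comparison with discs shows that $h_U$ is bounded
and that $h_U\ge\frac12\dist(\cdot,\partial U)$.

\begin{theorem}\label{thmain}
For a sequence $R\to\infty$, let $c^R$ be moderate solutions of (\ref{limit})
with signs $\eps^R$. Suppose that every point of $\partial U$ is a limit of
points $b_R/R$, where $b_R$ is a defect of $\eps^R$. Put
$f^R(p/R)=\sqrt{2\gamma}\,c^R_p/R$.
\begin{itemize}
\item[(a)] For every continuous $\psi\ge0$ with compact support in $U$,
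\[
\limsup\ R^{-2}\sum_p\psi(p/R)\,f^R(p/R)^2\le\int\psi\,h_U^2 .
\]
\item[(b)] Suppose also that for each compact $K\subset U$ we have $\eps^R=+1$
on $RK$ when $R$ is large. Then $f^R\to h_U$ uniformly on compact subsets
of $U$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $c$ for $c^R$ and pass to subsequences freely.

\emph{Step 1: bounds.} Let $z_0\in\partial U$. Choose $z_0'\in\partial U$ at
distance at least half the diameter of $U$ from $z_0$. Apply Lemma
\ref{estimate} with $5/6<s<1$ and with defects $b/R\to z_0$, $b'/R\to z_0'$.
It applies because $e^{-\phi}$ grows like $|p|^{3s-1}$ and $3s-1>3/2$. Since
$r\asymp R$, we get
\begin{equation}\label{global}
\sum_pc_p^2\,(1+|p|/R)^{-8}\le CR^4 .
\end{equation}
Interpolate $R^{3s-2}v$ linearly in $z=p/R$ on each of the four cosets of the
even sublattice. By the lemma, these functions are bounded in $H^1$ on a disc
containing $\bar U$. So the four restrictions of $f^R$ converge to functions
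$f_1,\dots,f_4$, weakly in $H^1_{\rm loc}(U)$ and strongly in
$L^2_{\rm loc}(U)$. By the Sobolev inequality, for every $q<\infty$,
\begin{equation}\label{Lq}
\bigl\|\,|z-z_0|^{-s}f_j\,\bigr\|_{L^q(U)}\le C_{s,q},
\end{equation}
uniformly in $z_0\in\partial U$. Put $S=\frac14\sum_jf_j^2$. Part (a) says
that $S\le h_U^2$.

\emph{Step 2: a differential inequality.} Let $\psi$ be smooth with compact
support in $U$, and put $\psi_p=\psi(p/R)$. By (\ref{limit}),
\[
\sum_p\psi_p^2=\mathcal E(\psi c)
+\sum_{p,k}\ell_k(\psi_p^2-\psi_{p+k}\psi_{p-k})\,c_{p+k}c_{p-k}.
\]
Divide by $R^2$. The form $\mathcal E$ is a sum over the four cosets, and
$R^2\hat L(2\xi/R)\to4\gamma|\xi|^2$. Apply Fatou's lemma in Fourier space to
this term, and (\ref{moments}) to the last sum. The result is
\[
\int\psi^2\ge\frac12\sum_j\int|\nabla(\psi f_j)|^2
-\int\bigl(|\nabla\psi|^2-\psi\Delta\psi\bigr)S .
\]
After integration by parts this becomes
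\[
\int S\,\Delta(\psi^2)\ge\int\psi^2\Bigl(\sum_j|\nabla f_j|^2-2\Bigr).
\]
Take for $\psi^2$ a mollifier of radius $\delta$, and mark mollification by
the subscript $\delta$. By the Cauchy inequality,
$|\nabla S_\delta|^2\le S_\delta\,(\sum_j|\nabla f_j|^2)_\delta$. Hence
\begin{equation}\label{sub}
\Delta\log S_\delta\ge-2/S_\delta\qquad\text{wherever }S_\delta>0 .
\end{equation}

\emph{Step 3: proof of (a).} Fix $0<\theta<1$. Consider
$Q=S_\delta/h_U^{2-2\theta}$ on the compact set of points of $U$ at distance
at least $2\delta$ from $\partial U$. On its boundary, (\ref{Lq}) and
H\"older's inequality give $S_\delta\le C\delta^{2s-4/q}$. Choose $s,q$ with
$s-2/q>1-\theta$. Then the boundary values of $Q$ tend to zero with $\delta$.

At a positive interior maximum of $Q$, (\ref{liouville}) and (\ref{sub}) give
\[
0\ge\Delta\log Q\ge-\frac2{S_\delta}+\frac{2(1-\theta)}{h_U^2}.
\]
So $Q\le(\sup h_U)^{2\theta}/(1-\theta)$ there. Letting $\delta\to0$ and then
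$\theta\to0$, we obtain $S\le h_U^2$.

\emph{Step 4: proof of (b).} For the constant sequence $1$, the matrix
$A_k[1]$ has zero determinant and positive trace. Also $B(c,1)=Lc$. So
(\ref{L1}) and (\ref{A}) give the linear inequality
\begin{equation}\label{biharmonic}
(L^2c)_k=D(A_k[c],A_k[1])\ge0\qquad\text{whenever }\eps_k=+1 .
\end{equation}
Appendix D deduces from (\ref{global}) and (\ref{biharmonic}) that $f^R$ and
its nearest-neighbour difference quotients are bounded and equicontinuous on
compact subsets of $U$. Thus all $f_j$ equal one function $f\in C^1(U)$, and
the convergence is locally uniform, together with the difference quotients.
By (\ref{signs}), $f\ge0$.

Write (\ref{limit}) as
\[
1=L(c^2)_p-\frac12\sum_k\ell_k(c_{p+k}-c_{p-k})^2 .
\]
By (\ref{moments}), its limit in the sense of distributions is
\[
\Delta(f^2)=4|\nabla f|^2-2 .
\]
At a zero of $f$ we would have $\nabla f=0$. Then $f^2$ would be strictly
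superharmonic near its minimum, which is impossible. So $f>0$, and the last
equation is (\ref{liouville}). By elliptic regularity $f$ is smooth, and hence
$f\ge h_U$. Part (a) now gives $f=h_U$.
\end{proof}

\section{The ground state and its excitations}

Take the distribution of \cite[eq.~(47)]{S}. The signs are positive for
$\Omega(p)\le\pi V/2$, that is, for $|p|^2\le V$. Outside they are independent
and equiprobable. An exterior disc of radius $\delta\sqrt V$ is free of
defects with probability exponentially small in $V$. By the Borel--Cantelli
lemma, Theorem \ref{thmain} applies almost surely along integer $V\to\infty$,
with $R=\sqrt V$ and $U$ the unit disc. Since $h_U=(1-|z|^2)/2$, we obtain
\begin{equation}\label{ground}
c_p^{(0)}=\sqrt{\frac V{8\gamma}}\,
\Bigl(1-\frac{2\Omega(p)}{\pi V}+o(1)\Bigr)
\end{equation}
on compact subsets of the rescaled island. For fixed $p$ this proves the
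Gaussian distribution $c_0e^{-\Omega(p)/2}$ of \cite{S}, with
\[
c_0\simeq\frac{\sqrt V}{2^{7/4}\,(\im\omega)^{3/4}\,|\eta(\omega)|^3}.
\]
The limit does not depend on the random signs.

The constant can be checked independently. By (\ref{moments}), the sequence
$c_p=A-|p|^2$ has $B(c,c)=8\gamma A+\sum_k\ell_k|k|^4$. The last sum is
$-16\gamma/\pi$ by Appendix B. Therefore
\[
c_p=\frac{V+2/\pi-|p|^2}{\sqrt{8\gamma V}}
\]
solves (\ref{limit}) exactly for every $V>0$. It agrees with (\ref{ground}),
although it is not moderate at infinity.

Now reverse the signs at the sites nearest to $\sqrt Vz_1,\dots,\sqrt Vz_n$,
where $|z_j|<1$. Each of these sites is a defect. So the $n$-particle state is
given by (\ref{main}) with $U=\{|z|<1\}\setminus\{z_1,\dots,z_n\}$. For one
particle, the metric of the punctured disc gives
\begin{equation}\label{one}
\frac{c_p^{(1)}}{c_p^{(0)}}\to\frac{2u\log(1/u)}{1-u^2},\qquad
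u=\Bigl|\frac{z-z_1}{1-\bar z_1z}\Bigr|,\qquad \frac p{\sqrt V}\to z\in U .
\end{equation}

The Hamiltonian proposed in \cite[eq.~(49)]{S} is
$H=-\sum_pc_p^2e^{-\Omega(p)}$. If $0\in U$, Theorem \ref{thmain} and
(\ref{global}) give
\[
\frac HV\to-4h_0\,h_U(0)^2,\qquad h_0=\frac1{8\gamma}\sum_pe^{-\Omega(p)} .
\]
The ground state thus has energy density $-h_0$. For one particle with
$|z_1|=e^{-x}$ the dispersion relation is
\[
\frac HV\to-h_0\Bigl(\frac x{\sinh x}\Bigr)^2 .
\]
These values fill the interval $(-h_0,0)$, so the energy density has no gap.

\section{Discussion}

We have classified the solutions of the finite spectral equation and have
solved the limiting equation asymptotically on large islands. Theorems
\ref{thbeta} and \ref{thexist} establish the uniqueness and the finiteness
asserted in Conjectures 1 and 2 of \cite{S}, with the perturbation series
replaced by its analytic continuation in $\beta$. We do not claim that the
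series itself converges down to $\beta=1$. Nor do we claim uniqueness at
$\beta=1$; Theorem \ref{thmain} holds for every moderate solution.

Two questions about the finite lattice remain. Every joint eigenvalue appears
in Theorem \ref{thfinite}, but the converse, observed numerically in \cite{S},
is not proved here. We also have not proved that the finite lattice behaves as
an island. The geometry suggests which island it should be. The points
$\lambda_k$ fill the upper half-plane, where $h=\im\lambda$. The largest
coefficients correspond to $\lambda=e^{\ii(\pi-a)}$, and there the points have
density $NM\sin a/\pi^2$. Inserting these values in (\ref{main}) leads to the
following unproved statement.

\begin{conjecture}
For the ground state of the $N\times M$ lattice,
$c_0^2/NM\to\sin^3a/(2\pi^2\gamma)$.
\end{conjecture}

\appendix

\section{The sum rule}

The curve $F=0$ is a rational Harnack curve. Its isolated real nodes, their
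independence and the differentials used below are familiar from the work of
Kenyon and Okounkov \cite{KO}. We need the signs, so we give a direct proof of
Lemma \ref{sumrule}.

The logarithmic slope of the curve is
\[
\nu(\lambda)=\frac{d\log Y}{d\log X}
=\frac MN\Bigl(\frac1{\lambda-1}+\frac1{1+\kappa^2\lambda}\Bigr),
\]
so $\nu_k=\nu(\lambda_k)$ has $\im\nu_k<0$. Put $\mu_k=\mu(\lambda_k)$. The
circles $|\lambda|=|\lambda_k|$ and $|\mu(\lambda)|=|\mu_k|$ cross
transversally, and only at $\lambda_k,\bar\lambda_k$. Hence exactly two
factors of $F$ vanish at $(X_k,Y_k)$, and they are conjugate.

The other factors come in conjugate pairs or have the form
$P(\pm|\lambda_k|,\pm|\mu_k|)$. The four terms of $P(\lambda_k,\mu_k)=0$ are
not collinear, so each is shorter than the other three together. Thus
$P(|\lambda_k|,|\mu_k|)<0$, and the other three values are positive. The
negative one occurs in $F$ exactly when $X_k,Y_k>0$, that is, when $\chi_k=1$.
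In the coordinates $u_1=\log(X/X_k)$, $u_2=\log(Y/Y_k)$ we conclude that
\begin{equation}\label{node}
F=-\chi_kH_k\,(u_2-\nu_ku_1)(u_2-\bar\nu_ku_1)+O(|u|^3),\qquad H_k>0 .
\end{equation}

Put $T=(1-\lambda)^M(1+\kappa^2\lambda)^{-M(N-1)}$. On the curve,
\[
Y\partial_YF=-T\prod_{\substack{\alpha^N=1\\ \alpha\ne1}}\ \prod_{\alpha'^M=1}
\bigl[(1-\alpha\lambda)(1+\kappa^2\lambda)
-\alpha'(1-\lambda)(1+\kappa^2\alpha\lambda)\bigr].
\]
The $N-1$ brackets with $\alpha'=1$ are non-zero multiples of $\lambda$. The
other $g$ brackets are quadratic. Their product vanishes at the $2g$ points
$\lambda_k,\bar\lambda_k$, and so has no other roots. On the curve, $G$ equals
$\lambda^NT$ times a polynomial of degree at most $2g-2$. Hence the
differential
\[
\Theta=\frac{G}{Y\partial_YF}\,\frac{dX}X
\]
has at most simple poles at $\lambda_k,\bar\lambda_k$, and no other poles.
Computing its residues from (\ref{node}) gives
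\[
\Theta=\sum_k\frac{\chi_kG(X_k,Y_k)}{H_k|\im\nu_k|}\;
\frac{\im\lambda_k\;d\lambda}{(\lambda-\lambda_k)(\lambda-\bar\lambda_k)} .
\]
At $\lambda=1$ we have
$\Theta/d\lambda=N\partial_YG(1,0)/\partial_YF(1,0)$, and
$\partial_YF(1,0)=-N^M(1+\kappa^2)^M<0$. This proves the sum rule.

If all $G(X_k,Y_k)$ vanish, then $\Theta=0$, so $G$ vanishes on the curve.
Over a generic $X$ the curve has $N$ distinct points, while $\deg_YG<N$. Hence
$G=0$.

\section{Theta-functions}

The following computation is standard for Gaussian elements of rotation
algebras; compare \cite{boca}. Let $\beta=1$, $y=\im\omega$,
$\theta_i=\xi\cdot e_i$ and
\[
\Sigma=\sum_{j\in\Z+1/2}
\exp\bigl(\ii\pi j+\ii\pi\omega(j-\theta_1/2\pi)^2+\ii j\theta_2\bigr).
\]
In the double sum $|\Sigma|^2$ fix the difference $n$ of the two indices, and
apply Poisson summation to the other index. This gives
$|\Sigma|^2=\hat L(\xi)/\sqrt{2y}$. Therefore
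\[
\hat L(\xi)=\sqrt{2y}\;e^{-\xi_1^2/2\pi}\,
\Bigl|\vartheta_1\Bigl(\frac{\sqrt y}{2\pi}(\xi_2-\ii\xi_1)\Bigm|\omega\Bigr)\Bigr|^2 .
\]
Here $\vartheta_1$ has simple zeros exactly on $\Z+\omega\Z$, and
$\vartheta_1'(0)=2\pi\eta^3$. So $\hat L$ vanishes only on the reciprocal
lattice, and
\[
\hat L(\xi)=\gamma|\xi|^2\bigl(1-|\xi|^2/4\pi+q(\xi)+O(|\xi|^4)\bigr),
\]
where $q$ is a harmonic quadratic form. This gives (\ref{moments}) and
$\sum_k\ell_k|k|^4=\Delta^2\hat L(0)=-16\gamma/\pi$.

For $\beta>1$ the symbol is the convolution of this function with a Gaussian
of variance proportional to $\beta-1$. It is therefore positive, and it is at
least $C^{-1}(|\xi|^2+\beta-1)$ for $\beta\le2$.

\section{Solutions of $B(c,c)=0$}

We prove Lemma \ref{rigid}. Step 2 follows the idea of the lower bound for the
Hessian of a Ronkin function in \cite{PR}. Assume $c\ne0$ and put
\[
J(\xi)=\sum_pc_p\,e^{-\Omega(p)/2+\xi\cdot p/2}\,\sigma_p,\qquad\xi\in\C^2 .
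\]
This is a holomorphic function of $x=e^{\xi\cdot e_1/2}$ and
$y=e^{\xi\cdot e_2/2}$. By (\ref{det}), $\det J=0$. Also
\[
J(-x,y)=\sigma^yJ(x,y)\sigma^y,\qquad J(x,-y)=\sigma^xJ(x,y)\sigma^x .
\]
Fixing $\xi'=\operatorname{Re}\xi$ defines a torus of area $16\pi^2$.

\emph{Step 1: the degree.} Let $I$ be a continuous map from the torus to
$\mathbb P^1$ with $I(-x,y)=\sigma^yI(x,y)$ and $I(x,-y)=\sigma^xI(x,y)$. We
claim that $|\deg I|\ge2$.

The square of the line bundle $I$ carries the commuting involutions
$\sigma^y\otimes\sigma^y$ and $\sigma^x\otimes\sigma^x$. So it descends along
a covering of degree four, and $\deg I$ is even.

If $\deg I=0$, then $I$ is spanned by a continuous unit vector $u$. Write
\[
u(-x,y)=\alpha(x,y)\,\sigma^yu(x,y),\qquad
u(x,-y)=\alpha'(x,y)\,\sigma^xu(x,y).
\]
Since $\alpha(-x,y)\alpha(x,y)=1$, both winding numbers of $\alpha$ vanish.
So $\alpha$ has a continuous logarithm, and likewise $\alpha'$. Computing
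$u(-x,-y)$ in two ways gives
\[
\frac{\alpha(x,-y)}{\alpha(x,y)}\,\frac{\alpha'(x,y)}{\alpha'(-x,y)}=-1 .
\]
The left side has a continuous logarithm of mean zero, and the right side has
none. This proves the claim.

\emph{Step 2: the zeros of $J$ are isolated.} Locally $J=\Theta\,uu'^{\,T}$,
where $\Theta$ is a scalar and each of the holomorphic vectors $u,u'$ has
coprime components. The lines $I=[u]$ and $I'=[u']$ are defined globally
outside a discrete set. Step 1 applies to both on almost every torus.

Since $I$ is holomorphic, the Laplacian of $\log|u|^2$ on $\C^2$ equals the
energy density $|\nabla I|^2$ of the restriction of $I$ to the torus, regarded
as a map to the unit sphere. The classical inequality
$\int|\nabla I|^2\ge8\pi|\deg I|$ shows that its mean is at least $1/\pi$. The
same holds for $u'$. So the torus mean $\Phi(\xi')$ of
$\log\tr JJ^\dagger$ satisfies
\[
\Delta\bigl(\Phi-|\xi'|^2/2\pi\bigr)\ge\mathfrak m\ge0 .
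\]
Here $\mathfrak m$ is a positive multiple of the projection of the area
measure of the curve $\Theta=0$.

Completing the square in the definition of $J$ gives
$\Phi-|\xi'|^2/2\pi\le C\log(2+|\xi'|)$. By Jensen's formula, $\mathfrak m$
has finite mass. A non-empty closed analytic curve in $(\C^*)^2$ is
non-compact. Its area in a unit ball centred on it is bounded below, so its
total area is infinite. Hence $J$ vanishes on no curve.

\emph{Step 3: conclusion.} Fix a site $k$. For $z\in\R^2$ consider the
Hermitian matrix $\sum_pc_pe^{-\Omega(p-z)/2}\sigma_{p-k}$. It is a positive
multiple of $J(\xi)\sigma_k$, where $\xi'=\pi z$ and $\im\xi$ is fixed. So it
has rank one outside a discrete set, and its trace does not change sign. At
the sites $z\equiv k \bmod 2$ this trace equals $\tr A_z$.

Changing the sign of $c$ on a coset preserves $B(c,c)$. We may therefore
assume that all $A_k\ge0$. As in (\ref{biharmonic}), $L^2c\ge0$ everywhere.
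Let $\psi\ge0$ be a smooth cut-off equal to one near the origin. Then
\[
\sum_p\psi(p/T)(L^2c)_p=\sum_pc_p\,\bigl(L^2\psi(\cdot/T)\bigr)_p\to0
\qquad(T\to\infty),
\]
because $L^2\psi(\cdot/T)=O(T^{-4})$ and $c=o(|p|^2)$. Thus $L^2c=0$. The
Fourier transform of $c$ is then supported at the origin, so $c$ is a
polynomial. Its degree is at most one, and $\tr A_k\ge0$ makes it constant.

\section{Equicontinuity}

Here $\beta=1$, and $\nabla$ denotes nearest-neighbour differences. Assume
(\ref{global}) and the sign condition of Theorem \ref{thmain}(b), so that
(\ref{biharmonic}) holds. We prove that for $p,q\in RK$, with $K\subset U$
compact,
\begin{equation}\label{holder}
|c_p|\le CR,\qquad|\nabla c_p|\le C,\qquad
|\nabla c_p-\nabla c_q|\le C\,(|p-q|/R)^{1/2}.
\end{equation}

Let $0\le\psi\le1$ be smooth, compactly supported in $U$ and equal to one near
$K$. Put $\psi_p=\psi(p/R)$. The kernel of $L^2$ has Gaussian decay and
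annihilates cubic polynomials. So, by (\ref{global}), the non-negative sequence
$\psi L^2c$ has total mass $\sum c\,L^2\psi=O(R^{-1})$.

Let $\varrho$ be a smooth cut-off equal to one near $\xi=0$. Let $\Gamma_0$
and $\Gamma$ be the kernels with symbols $\varrho(R\xi)$ and
$(1-\varrho(R\xi))/\hat L(\xi)^2$. Then
\[
c=\Gamma*(\psi L^2c)+\Gamma*\bigl((1-\psi)L^2c\bigr)+\Gamma_0*c .
\]
Since $\hat L\asymp|\xi|^2$, a dyadic decomposition of the symbol writes
$\Gamma$ as a sum of kernels $\Gamma^{(T)}$, $T=1,2,4,\ldots\le CR$, with
\[
|\nabla^j\Gamma^{(T)}_p|\le C_{j,n}\,T^{2-j}(1+|p|/T)^{-n}
\qquad\text{for all }j,n .
\]
Summing over $T$ gives $|\Gamma|\le CR^2$, $|\nabla\Gamma|\le CR$ and
\[
|\nabla\Gamma_p-\nabla\Gamma_q|\le C\sum_T\min(T,|p-q|)\le C(R\,|p-q|)^{1/2}.
\]
With the bound on the mass, this proves (\ref{holder}) for the first term.

In the second term move $L^2$ from $c_k$ to $(1-\psi_k)\Gamma_{p-k}$. For
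$p/R$ near $K$, this function of $k$ vanishes unless $|p-k|\ge R/C$. So its
differences of order $j$ in $p$ and $k$ are
$O\bigl(R^{2-j}(1+|p-k|/R)^{-n}\bigr)$. By (\ref{global}), the differences of
order $j$ of the second term are $O(R^{1-j})$. The same holds for the third
term, since $|\nabla^j(\Gamma_0)_p|\le CR^{-2-j}(1+|p|/R)^{-n}$. This proves
(\ref{holder}).

\end{document}
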